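\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\adm}{\operatorname{Adm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ain}{\mathbf a}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hK}{\widehat{\mathcal K}}

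\title{Hodge Integrals on Admissible Covers with Arbitrary Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Klompenhouwer and Rossi reconstructed the integrals $\lambda_g\psi^d$ on spaces of admissible covers with three special branch points, one of them fully ramified, from three initial conditions, WDVV and the string equation. We prove that the same data determine every integral $\lambda_j\psi_1^{d_1}\cdots\psi_k^{d_k}$ on every space of admissible covers of a rational curve, and that this fails for products of $\lambda$-classes. Using the quantum double ramification hierarchy, we also prove that arbitrary Hodge integrals are piecewise polynomial in two of the ramification profiles, with walls in the resonance arrangement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which Hodge integrals on spaces of admissible covers can be reconstructed from the initial conditions of \cite{CKR}, and how Hodge integrals depend on the ramification. The statements come first, followed by a comparison with earlier work.

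\subsection{Summary of results}

Let $\nu_1,\dots,\nu_k$ be partitions of $\delta$, with $k\ge3$. We write $\adm(\nu_1,\dots,\nu_k)$ for the space of connected admissible covers of a $k$-pointed rational curve with profile $\nu_i$ over the $i$-th point. The list includes the simple branch points, so it determines the genus $g$. The classes $\psi_i$ are pulled back along the branch morphism $br$ to $\Mbar_{0,k}$.

The Reconstruction theorem of \cite{CKR} starts from the values
\begin{equation}\label{eq:init}
\int_{\adm_0(\delta,\delta)}1=\frac1\delta,\qquad
\int_{\adm_0(\delta,(i,\delta-i))}1=1,\qquad
\int_{\adm_1(\delta,\delta)}\lambda_1=\frac{\delta^2-1}{12}.
\end{equation}
These are written in the notation of that paper, where the subscript is the genus, simple branch points are omitted, and the two special fibers are marked. The theorem has four hypotheses: one profile is $(\delta)$, at most two others are not simple, only one point carries a $\psi$-class, and the Hodge class is $\lambda_g$. We remove all four.

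\begin{thmA}[Reconstruction]\label{thm:A}
For arbitrary partitions $\nu_1,\dots,\nu_k$ of $\delta$, every $0\le j\le g$ and all $d_1,\dots,d_k\ge0$, the invariant
\begin{equation}\label{eq:main}
\int_{\adm(\nu_1,\dots,\nu_k)}\lambda_j\,\psi_1^{d_1}\cdots\psi_k^{d_k}
\end{equation}
is effectively determined by \eqref{eq:init}, the WDVV relations and the string equation.

The recursion involves only possibly disconnected covers of degree $\delta$, and only classes $\lambda_{j'}$ in total genus $g'$ with $g'-j'\le g-j$. In particular, the $\lambda_g$-integrals are reconstructed using no other Hodge class.
\end{thmA}

One may hope that the same holds for all polynomials in the $\lambda$-classes, at least if Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ is also imposed. This is false.

\begin{propA}[Sharpness]\label{prop:B}
Suppose that an integral of $\lambda_{j_1}\cdots\lambda_{j_r}\prod\psi_i^{d_i}$ is determined by \eqref{eq:init}, WDVV, the string equation and Mumford's relation. Then it equals $\binom{j}{j_1,\dots,j_r}$ times the invariant \eqref{eq:main} with $j=j_1+\dots+j_r$. In particular, no nonzero integral with $j>g$ is determined. An example is the integral of $\lambda_1\lambda_2$ over double covers of genus two, which equals $1/8$.
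\end{propA}

Our second theorem holds for all Hodge classes. Fix $g\ge0$, $n\ge2$, and nonempty partitions $\mu_1,\dots,\mu_k$, $k\ge1$, with all parts at least $2$ and $\sum_i(|\mu_i|-\ell(\mu_i))=2g-2+n$. Let $\ain\in(\Z\smallsetminus0)^n$ have sum zero. Its positive and negative entries give partitions $\ain_+,\ain_-$ of some $\delta$. We complete each $\mu_i$ by ones to a partition of $\delta$. For a polynomial $\alpha$ in the $\lambda$-classes and $\beta\in H^{2d}(\Mbar_{0,k+2},\Q)$, put
\[
X(\ain)=|\Aut\ain_+|\,|\Aut\ain_-|\int_{\adm(\ain_+,\mu_1,\dots,\mu_k,\ain_-)}\alpha\cdot br^*\beta ,
\]
and $X(\ain)=0$ if some $|\mu_i|>\delta$. The \emph{resonance arrangement} consists of the hyperplanes $\sum_{i\in I}a_i=0$, for $\emptyset\ne I\subsetneq\{1,\dots,n\}$.

\begin{thmA}[Piecewise polynomiality]\label{thm:C}
On each open chamber of the resonance arrangement, $X(\ain)$ is a polynomial of degree at most
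\[
2g+d+\sum_{i=1}^k\bigl(\ell(\mu_i)-1\bigr).
\]
\end{thmA}

This chamber structure was predicted in \cite[Section 1.3]{CKR}. The vectors whose only negative entry is $a_1$ form a single chamber, so all one-part Hodge integrals are polynomial. The bound is attained by the invariants in the Polynomiality theorem of \cite{CKR}. It is also attained by double Hurwitz numbers, where it reads $4g-3+n$.

\subsection{Context and motivation}

An individual Hodge integral on a space of admissible covers can be evaluated by Grothendieck--Riemann--Roch \cite{Ts,Zh} or through relative stable maps \cite{FP,NSS}. Theorem \ref{thm:A}, like the theorem it extends, is a statement about how little input is needed.

Bryan, Graber and Pandharipande \cite{BGP} used WDVV to compute Hodge integrals on covers of degree three. Apart from \cite{CKR}, the closest result is due to Bryan and Graber \cite{BG}. They reconstruct the genus zero theory of $\operatorname{Sym}^\delta\mathbb C^2$, which consists of integrals of $\lambda_i\lambda_j$, by WDVV. Their initial conditions are $\lambda_g\lambda_{g-1}$-integrals in every genus. Their argument relies on the fact that multiplication by the class of a transposition has distinct eigenvalues \cite{OP2}. Linear Hodge integrals can be read off from the answer, but the recursion does not stay among them.

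For $\lambda_g$-integrals the corresponding operator is the series $\mathsf T_1$ of \cite{CKR}. Its eigenvalues are $\frac1{12}\sum_i(\nu_i^3-\nu_i)$, and they are not distinct: $(3,1^5)$ and $(2^4)$ both give $2$. To deal with this, we show that one-part covers define a semisimple flat F-manifold in the sense of \cite{Ma}, which governs the linearization of WDVV for all covers. When two eigenvalues coincide, an unknown drops out of the relation that would normally determine it. It reappears in a relation with one more branch point, and its coefficient there is positive because $\lambda_j=0$ for $j>g$. Non-resonance conditions of this kind are familiar from work on Frobenius and flat F-manifolds with coalescing eigenvalues \cite{CDG,Co}. Our proof does not use that theory.

Piecewise polynomiality is known for double Hurwitz numbers \cite{GJV,CJM} and for double Hurwitz cycles in genus zero \cite{BCM}. For Theorem \ref{thm:C} we follow the plan of \cite{CKR}: compare admissible covers with double ramification (DR) cycles by the wall-crossing formula of \cite{Ne,NSS}, then write the invariants as products of operators with polynomial coefficients. The comparison we need is Proposition \ref{prop:GH}, which expresses the Hamiltonians of the quantum DR hierarchy \cite{BR} through admissible covers. The inductive step is modeled on the first reconstruction theorem of \cite{KM}, and the final count of lattice points is that of \cite{CJM}. Theorem \ref{thm:A} and Proposition \ref{prop:B} are independent of this part. We do not obtain a formula for the change of $X(\ain)$ across a wall.

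\subsection{Organization of the paper}

Section \ref{sec:back} sets up the invariants and their relations. Theorem \ref{thm:A} and Proposition \ref{prop:B} are proved in Section \ref{sec:rec}, and Theorem \ref{thm:C} in Section \ref{sec:poly}.

\section{Background}\label{sec:back}

\subsection{Admissible covers and invariants}

As in \cite{CKR}, disconnected covers must be included. Fix a \emph{multidegree} $\vec\delta=(\delta_1,\dots,\delta_m)$, a vector of positive integers with sum $\delta$. A \emph{profile} is a tuple $\nu=(\nu^1,\dots,\nu^m)$ of partitions $\nu^c\vdash\delta_c$. Let $\ell(\nu)$ be its total number of parts, and put
\[
\|\nu\|=\delta-\ell(\nu),\qquad z_\nu=\prod_{c=1}^m\Bigl(|\Aut\nu^c|\prod_i\nu^c_i\Bigr).
\]
A profile is \emph{simple} if $\|\nu\|=1$. We write $\one$ for the unramified profile, and $\top=((\delta_1),\dots,(\delta_m))$ for the fully ramified one.

For profiles $\nu_1,\dots,\nu_k$, let $\adm(\nu_1,\dots,\nu_k)$ be the smooth stack \cite{ACV} of admissible covers whose source has $m$ ordered connected components, the $c$-th one having profiles $\nu_1^c,\dots,\nu_k^c$. The fundamental class is normalized so that the degree of $br$ is the Hurwitz number. No point of the source is marked. Marking a fiber only multiplies integrals by the number of automorphisms of its profile.

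The Hodge bundle $\mathbb E$ has rank $g$, the sum of the genera of the components, and
\begin{equation}\label{eq:RH}
2g-2m+2\delta=\sum_{i=1}^k\|\nu_i\|.
\end{equation}

\begin{definition}
The \emph{invariants} are the numbers
\[
\langle\nu_1\psi^{d_1},\dots,\nu_k\psi^{d_k}\rangle=\int_{\adm(\nu_1,\dots,\nu_k)}\lambda_j\prod_i\psi_i^{d_i},\qquad j=k-3-\sum_id_i.
\]
The \emph{defect} of an invariant is $h=g-j$. An invariant is \emph{primary} if all $d_i$ are zero. It is understood to vanish unless $0\le j\le g$ and the Riemann--Hurwitz formula gives every component a genus in $\Z_{\ge0}$.
\end{definition}

\subsection{WDVV relations and initial conditions}

Let $D(A|B)$ be a boundary divisor of $\Mbar_{0,k}$, and let $j+\sum d_i=k-4$. The degeneration formula reads
\begin{equation}\label{eq:split}
\int_{\adm(\nu_1,\dots,\nu_k)}\lambda_j\prod_i\psi_i^{d_i}\cdot br^*D(A|B)=\sum_\Gamma w_\Gamma\,\langle\Gamma_A\rangle\langle\Gamma_B\rangle .
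\end{equation}
The sum runs over the dual graphs $\Gamma$ of the source curves over a general point of $D(A|B)$. The vertices on the side of $A$ are the connected components of a cover branched over $A$ and the node, and $\langle\Gamma_A\rangle$ is the corresponding invariant. The same goes for $B$. The constants $w_\Gamma$ are the same as for Hurwitz numbers: two covers, each divided into $m$ labeled pieces and with profile $\eta$ at the node, can be glued in $z_\eta$ ways, and one keeps the gluings with dual graph $\Gamma$.

Each side of $\Gamma$ has at least $m$ vertices. A side with exactly $m$ vertices has multidegree $\vec\delta$. On the stratum of $\Gamma$, the bundle $\mathbb E$ is an extension of a trivial bundle of rank $b_1(\Gamma)$ by the Hodge bundles of the two sides. Hence the defects satisfy
\begin{equation}\label{eq:defect}
g-j=h_A+h_B+b_1(\Gamma).
\end{equation}

Sum the right side of \eqref{eq:split} over all $A\ni1,2$ and $B\ni3,4$. The \emph{WDVV relation} says that the result is symmetric in the markings $2$ and $3$. We call $g-j$ the defect of the relation. The \emph{string equation} is
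\begin{equation}\label{eq:string}
\langle\one,\nu_1\psi^{d_1},\dots,\nu_k\psi^{d_k}\rangle=\sum_{i:\,d_i>0}\langle\nu_1\psi^{d_1},\dots,\nu_i\psi^{d_i-1},\dots,\nu_k\psi^{d_k}\rangle,\qquad k\ge3.
\end{equation}

A component of degree $\delta_c$ is \emph{trivial} if it is fully ramified over two markings and unramified elsewhere. As in \cite{CKR}, the first condition in \eqref{eq:init} means that such a component contributes a factor $1/\delta_c$.

\begin{lem}\label{lem:init}
The conditions \eqref{eq:init} give all invariants $\langle\one,\nu,\eta\rangle$, and all primary invariants with at most two profiles that are not simple.
\end{lem}

\begin{proof}
In the first case every component is trivial. In the second, choose two markings such that all the others are simple. Let the $c$-th component have genus $g_c$ and $n_c\ge2$ points over these two markings. Then $j+1=k-2=\sum_c(2g_c-2+n_c)$, so $j\le g$ means that $\sum_c(g_c-2+n_c)\le1$. Thus one component has $(g_c,n_c)=(0,3)$ or $(1,2)$, and the others are trivial.
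\end{proof}

\begin{definition}
A \emph{solution} in degree $\delta$ up to defect $h_0$ assigns a rational number to each invariant of total degree $\delta$ and defect at most $h_0$. We require symmetry under reordering of markings and of components, the values in Lemma \ref{lem:init}, the string equation, and the WDVV relations of defect at most $h_0$.
\end{definition}

The definition makes sense by \eqref{eq:defect}. The actual integrals form the \emph{geometric} solution.

\subsection{Generating functions}

Let $V$ be the $\Q$-vector space with basis the profiles of multidegree $\vec\delta$, and write $t=\sum t_\nu\nu$. Define
\[
q_\nu=1-\tfrac12\|\nu\|,\qquad Q\nu=q_\nu\nu,\qquad E=\sum_\nu q_\nu t_\nu\frac{\partial}{\partial t_\nu}.
\]
Let $F_h(t)$ be the part of $\sum_{k\ge3}\frac1{k!}\langle t,\dots,t\rangle$ made of invariants of defect $h$. By \eqref{eq:RH} and $k=g-h+3$,
\begin{equation}\label{eq:hom}
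EF_h=\kappa F_h,\qquad \kappa=3+m-\delta-h.
\end{equation}

Simple profiles have $q_\nu=\frac12$. So in a series which is homogeneous for $E$, the coefficient of a monomial in the other variables is a polynomial of known degree in the variables of the simple profiles. Such a series can therefore be expanded at the point
\[
t_0=\sum_{\nu\text{ simple}}\nu ,
\]
and each of its coefficients is recovered from finitely many Taylor coefficients at $t_0$.

\section{Reconstruction}\label{sec:rec}

\subsection{The one-part product}

Let $\nu_1,\dots,\nu_k,\eta$ be profiles, $k\ge2$. Consider admissible covers whose source is divided into $m$ labeled, possibly disconnected pieces with these profiles, such that every connected component has exactly one point over the last marking. Let $c^\eta(\nu_1,\dots,\nu_k)$ be $z_\eta$ times the integral of the top Chern class of $\mathbb E$ over this space. Set
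\[
\cV(t)=\sum_\eta\sum_{k\ge2}\frac1{k!}\,c^\eta(t,\dots,t)\,\eta,\qquad a\circ b=\partial_a\partial_b\cV\quad(a,b\in V).
\]
The $\top$-component of $\cV$ is $z_\top\partial_\top F_0$.

Write $\nu\le\eta$ if each $\eta^c$ is obtained by merging parts of $\nu^c$. The profile $\top$ is the largest. Let $V_{\ge\nu}$ and $V_{>\nu}$ be the spans of the profiles $\eta\ge\nu$ and $\eta>\nu$.

\begin{lem}\label{lem:prod}
The product $\circ$ is commutative and associative with unit $\one$. Each $V_{\ge\nu}$ is an ideal, and $E\cV=(1+Q)\cV$.
\end{lem}

\begin{proof}
Commutativity is clear. The string equation and $c^\eta(\one,\nu)=\delta_{\nu\eta}$ show that $\one$ is a unit.

Degenerate the target of a cover as above into two components. Each connected component of the source has exactly one vertex on the side of the last marking. The top Hodge class vanishes unless the dual graph is a forest, that is, unless every vertex on the other side has exactly one edge. Conversely, every gluing of two such covers gives a forest. The WDVV relation on these spaces therefore reads $(a\circ b)\circ c=(a\circ c)\circ b$.

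If $c^\eta(\nu,\dots)\ne0$, the parts of $\nu$ are distributed among components whose degrees are the parts of $\eta$, so $\nu\le\eta$. Finally, $c^\eta(\nu_1,\dots,\nu_k)\neq0$ requires $g=k-2$. Since there are $\ell(\eta)$ components, Riemann--Hurwitz gives $2g+\|\eta\|=\sum\|\nu_i\|$. Hence $\sum q_{\nu_i}=1+q_\eta$.
\end{proof}

Write $a\cdot b$ for the value of $a\circ b$ at $t_0$, and put
\[
\omega_\nu=\sum_{c,i}\frac{(\nu^c_i)^3-\nu^c_i}{12}.
\]
Merging two parts increases this sum, so
\begin{equation}\label{eq:mono}
\nu<\eta\ \Longrightarrow\ \omega_\nu<\omega_\eta .
\end{equation}

\begin{lem}\label{lem:idem}
The algebra $(V,\cdot)$ has a basis of orthogonal idempotents $\pi_\rho$, indexed by profiles, such that $\pi_\rho\in V_{\ge\rho}\smallsetminus V_{>\rho}$ and $t_0\cdot\pi_\rho=\omega_\rho\pi_\rho$.
\end{lem}

\begin{proof}
Multiplication by $t_0$ is triangular by Lemma \ref{lem:prod}. By homogeneity, its diagonal entry at $\rho$ is $c^\rho(\rho,t_0,t_0)$. The covers that contribute have one component of genus one, fully ramified over two points, and their other components are trivial. If the genus one component has degree $a$, and $a$ occurs $r$ times in the relevant $\rho^c$, then \eqref{eq:init} gives the contribution $ra\cdot\frac{a^2-1}{12}$. These add up to $\omega_\rho$.

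By \eqref{eq:mono}, the $\omega_\rho$-eigenspace inside $V_{\ge\rho}$ is a line $L_\rho$ not contained in $V_{>\rho}$. Thus $V=\bigoplus_\rho L_\rho$. Each $L_\rho$ is an intersection of two ideals, hence an ideal. So $L_\rho\cdot L_\sigma=0$ for $\rho\ne\sigma$, and the components $\pi_\rho$ of $\one$ are the required idempotents.
\end{proof}

We write $x=\sum x_\rho\pi_\rho$ for $x\in V$. Note that $V_{>\rho}$ is spanned by the $\pi_\eta$ with $\eta>\rho$, and that $\pi_\top$ is a multiple of $\top$.

Let $U$ be the operator $b\mapsto E\circ b$. Put $t=t_0+x$ and expand $U=U_0+U_1+\cdots$ by degree in $x$.

\begin{lem}\label{lem:U}
We have $U_0\pi_\rho=\frac12\omega_\rho\pi_\rho$. Modulo $V_{>\rho}$, we have $U_1\pi_\rho\equiv x_\rho\pi_\rho$ and $Q\pi_\rho\equiv q_\rho\pi_\rho$.
\end{lem}

\begin{proof}
The value of $E$ at $t_0$ is $\frac12t_0$, which gives the first claim. The last claim holds because $Q$ is diagonal in the basis of profiles. Differentiating $E\cV=(1+Q)\cV$ along $b$ gives $Ub=(1+Q)\partial_b\cV-\partial_{Qb}\cV$. Therefore
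\[
U_1\pi_\rho=(1+Q)(x\cdot\pi_\rho)-x\cdot Q\pi_\rho\equiv(1+q_\rho)x_\rho\pi_\rho-q_\rho x_\rho\pi_\rho=x_\rho\pi_\rho.\qedhere
\]
\end{proof}

\subsection{Reconstructing the primary invariants}

\begin{prop}\label{prop:primary}
Every solution has the same primary invariants as the geometric one.
\end{prop}

\begin{proof}
We use descending induction on the number $m\le\delta$ of components and, for a fixed multidegree, ascending induction on $h$. Let $\Phi$ be the series $F_h$ of the given solution minus that of the geometric one. Write $\Phi''$ and $\Phi'''$ for its second and third derivatives, viewed as symmetric forms on $V$.

\medskip\noindent\emph{Step 1: the equation for $\Phi$.}
Subtract the primary WDVV relations of defect $h$ for the two solutions. By induction, a graph $\Gamma$ contributes only if one of its sides has exactly $m$ vertices and defect $h$. By \eqref{eq:defect}, $\Gamma$ is then a forest and the other side has defect zero. Every vertex on that other side has exactly one edge, so in the geometric solution that side contributes the coefficients $c^\eta$. It contributes the same in the given solution, except possibly when $h=0$ and $\eta=\top$. It follows that
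\begin{equation}\label{eq:lin}
\Phi'''(a\circ b,c,d)+\Phi'''(a,b,c\circ d)+\epsilon\,\Phi'''(a,b,\top)\,\Phi'''(\top,c,d)
\end{equation}
is symmetric in $b$ and $c$ for all $a,b,c,d\in V$. Here $\epsilon=z_\top$ if $h=0$, and $\epsilon=0$ otherwise.

Put $t=t_0+x$. Since \eqref{eq:lin} is multilinear, we may take $a=E$, $b=\pi_\rho$, $c=\pi_\sigma$ and $d=x$:
\begin{multline}\label{eq:key}
\Phi'''(U\pi_\rho,\pi_\sigma,x)-\Phi'''(\pi_\rho,U\pi_\sigma,x)
+\Phi'''(E,\pi_\rho,\pi_\sigma\circ x)-\Phi'''(E,\pi_\sigma,\pi_\rho\circ x)\\
=\epsilon\,\Phi'''(E,\pi_\sigma,\top)\,\Phi'''(\top,\pi_\rho,x)-\epsilon\,\Phi'''(E,\pi_\rho,\top)\,\Phi'''(\top,\pi_\sigma,x).
\end{multline}
Differentiating \eqref{eq:hom} twice gives
\begin{equation}\label{eq:euler}
\Phi'''(E,b,c)=\kappa\,\Phi''(b,c)-\Phi''(Qb,c)-\Phi''(b,Qc).
\end{equation}

Suppose that $\Phi\ne0$. Let $P(x)$ be its lowest nonzero homogeneous part at $t_0$, and let $s=\deg P$. By Lemma \ref{lem:init}, $s\ge3$. By \eqref{eq:euler}, $\Phi'''(E,b,c)$ vanishes to order at least $s-2$. Put $P_{\rho\sigma}=P''(\pi_\rho,\pi_\sigma)$. The string equation and Lemma \ref{lem:init} give $\partial_\one\Phi=0$, so
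\begin{equation}\label{eq:unit}
\sum_\sigma P_{\rho\sigma}=0\quad\text{for every }\rho.
\end{equation}

\medskip\noindent\emph{Step 2: distinct eigenvalues.}
The last two terms on the left of \eqref{eq:key} have order at least $s-1$. The right side has order at least $2s-4\ge s-1$. Since $P'''(b,c,x)=(s-2)P''(b,c)$, the part of \eqref{eq:key} of degree $s-2$ is
\begin{equation}\label{eq:nonres}
\tfrac12(s-2)(\omega_\rho-\omega_\sigma)\,P_{\rho\sigma}=0.
\end{equation}
Thus $P_{\rho\sigma}=0$ whenever $\omega_\rho\ne\omega_\sigma$. By \eqref{eq:mono} this applies to $\rho=\top$ and all $\sigma\ne\top$, and then \eqref{eq:unit} gives $P_{\top\top}=0$. Hence $\partial_\top P=0$. Consequently the right side of \eqref{eq:key} has order at least $2s-3\ge s$.

\medskip\noindent\emph{Step 3: equal eigenvalues.}
Let $\rho\ne\sigma$ and $\omega_\rho=\omega_\sigma$. The two terms of \eqref{eq:key} containing $U_0$ cancel in all degrees. If $\eta>\rho$, then $\omega_\eta>\omega_\sigma$, so $P_{\eta\sigma}=0$ by Step 2. In other words $P''(V_{>\rho},\pi_\sigma)=0$, and likewise $P''(\pi_\rho,V_{>\sigma})=0$. We may therefore use the congruences of Lemma \ref{lem:U} as equalities when computing the part of \eqref{eq:key} of degree $s-1$.

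The first two terms give $(s-2)(x_\rho-x_\sigma)P_{\rho\sigma}$. For the next two, we have $\pi_\sigma\circ x=x_\sigma\pi_\sigma$ up to terms of degree at least two, and similarly for $\rho$. By \eqref{eq:euler} they give $(x_\sigma-x_\rho)(\kappa-q_\rho-q_\sigma)P_{\rho\sigma}$. Hence
\begin{equation}\label{eq:res}
(s-2-\kappa+q_\rho+q_\sigma)\,(x_\rho-x_\sigma)\,P_{\rho\sigma}=0.
\end{equation}
By \eqref{eq:hom}, the constant is
\[
s-2-\kappa+q_\rho+q_\sigma=(s-3)+h+\frac{\ell(\rho)+\ell(\sigma)-2m}{2}.
\]
Every profile has at least $m$ parts, and only $\top$ has exactly $m$. As $\rho\ne\sigma$, $s\ge3$ and $h\ge0$, the constant is positive. So $P_{\rho\sigma}=0$.

We have shown that $P_{\rho\sigma}=0$ for all $\rho\ne\sigma$. By \eqref{eq:unit}, the Hessian of $P$ vanishes. Thus $P=0$, a contradiction.
\end{proof}

\begin{ex}
Take connected covers of degree $3$, and put $v=t_{(2,1)}$ and $y=t_{(3)}$. Homogeneity and the string equation give $F_0=\frac16t_\one y^2+\frac12v^2f(y)$, and \eqref{eq:init} gives $f'(0)=1$, $f''(0)=\frac23$. The $(2,1)$-component of $\cV$ is $t_\one v+\frac1{12}v^3$. The WDVV relation with profiles $(2,1),(2,1),(3),(3)$ becomes $f''+3f'f'''=6(f'')^2$. Therefore
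\[
\sum_{g\ge0}\frac{y^g}{g!}\int_{\adm((3)^{g+1},(2,1),(2,1))}\lambda_g=f'(y)=\frac1{\sqrt3}\tan\Bigl(\frac{y}{\sqrt{12}}+\frac\pi3\Bigr),
\]
as found in \cite{BGP}.
\end{ex}

\subsection{Reconstructing all invariants}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We first check that Proposition \ref{prop:primary} is effective. The idempotents $\pi_\rho$ are computed from multiplication by $t_0$, whose matrix is given by Lemma \ref{lem:init}. The same lemma gives the Taylor expansion of $F_h$ at $t_0$ up to degree two.

Suppose that this expansion is known in degrees less than $s$, and let $P$ now be its part of degree $s$. In the WDVV relation for $F_h$, substitute $(E,\pi_\rho,\pi_\sigma,x)$ and eliminate $E$ by the analogue of \eqref{eq:euler}. Take the part of degree $s-2$ if $\omega_\rho\ne\omega_\sigma$, and of degree $s-1$ otherwise. Taylor coefficients of degree greater than $s$ do not occur: they could enter only in the second case and only through $U_0$, and those terms cancel. Proceeding in the order of Steps 2 and 3, we obtain \eqref{eq:nonres}, \eqref{eq:res} and \eqref{eq:unit} with known right sides. They determine $P$. Each primary invariant is read off after finitely many such steps.

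For the remaining invariants we use induction on $\sum d_i$. Suppose that $d_1>0$. Since $\sum d_i\le k-3$, we may assume that $d_3=0$. Add a marking $*$ with profile $\one$, and consider the WDVV relation between $(1,2\,|\,3,*)$ and $(1,*\,|\,2,3)$ for the same class $\lambda_j\prod\psi_i^{d_i}$. The divisor on which $3$ and $*$ are alone on one side contributes the required invariant, because all components over that side are trivial. The divisor on which $1$ and $*$ are alone contributes zero, because $d_1>0$. In every other term, the factor containing $*$ has at least four markings, and \eqref{eq:string} applies to it. After this, both factors have total $\psi$-degree less than $\sum d_i$.

No relation changes the total degree or increases the defect. This proves the last assertions of the theorem.
\end{proof}

\subsection{Products of $\lambda$-classes}

\begin{proof}[Proof of Proposition \ref{prop:B}]
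Regard a Hodge class $\alpha$ as a symmetric polynomial in the Chern roots $\xi_1,\dots,\xi_g$ of $\mathbb E$. The unknowns are now the integrals of all classes $\alpha\prod\psi_i^{d_i}$, and they are linear in $\alpha$. In \eqref{eq:split}, the class $\alpha$ is restricted to a stratum by setting $b_1(\Gamma)$ of the roots to zero and dividing the others between the two sides. Mumford's relation says that the integrals vanish on the ideal generated by the elementary symmetric polynomials in $\xi_1^2,\dots,\xi_g^2$.

Let $\theta$ be the linear map which keeps the squarefree monomials in the $\xi_i$ and deletes all others. It commutes with restriction to strata, kills Mumford's ideal, and fixes every $\lambda_j$. Hence the numbers $\int\theta(\alpha)\prod\psi_i^{d_i}$ satisfy all the relations and initial conditions. An integral determined by these must take the same value in this solution as in the geometric one. Finally,
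\[
\theta(\lambda_{j_1}\cdots\lambda_{j_r})=\binom{j}{j_1,\dots,j_r}\lambda_j,
\]
which is zero for $j>g$. In the example, the space of covers has degree $6!$ over $\Mbar_2$, and $\int_{\Mbar_2}\lambda_1\lambda_2=1/5760$.
\end{proof}

\section{The quantum DR hierarchy and polynomiality}\label{sec:poly}

\subsection{Admissible covers and DR cycles}

Fix $M\ge2$, let $R=\Q[u_1,\dots,u_M]$, and put
\[
\Lambda=\prod_{i=1}^g\bigl(1+u_1\xi_i+\dots+u_M\xi_i^M\bigr).
\]
The coefficients of the monomials in the $u_i$ are monomial symmetric polynomials in the Chern roots. Their span contains all Hodge classes of degree at most $M$, so it suffices to prove Theorem \ref{thm:C} for $\alpha=\Lambda$. This class is multiplicative under all gluing maps.

Let $\cF=R[[p_1,p_2,\dots]]=\prod_{\delta\ge0}\cF_\delta$, where $\deg p_a=a$. Give $\cF_\delta$ the pairing $(p_\nu,p_\eta)=z_\nu\delta_{\nu\eta}$. For partitions $\nu_i$ of $\delta$, define
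\[
\Omega(p_{\nu_1}/z_{\nu_1},\dots,p_{\nu_k}/z_{\nu_k})=br_*\Lambda\in H^*(\Mbar_{0,k},R),
\]
where we now push forward from the space of all covers with these profiles, connected or not, with unordered components. By the degeneration formula, $\Omega$ is a genus zero cohomological field theory on each $\cF_\delta$. The units add up to $\one=e^{p_1}$. All constructions below are made degree by degree.

Define an operator $\cH(t)$ by
\[
(\cH(t)a,b)=\sum_{k\ge1}\frac1{k!}\int_{\Mbar_{0,k+2}}\Omega(a,b,t,\dots,t).
\]
Then $\partial_x\cH(t)$ is multiplication by $x$ in the quantum product at $t$, which is commutative and associative. Moreover $\cH(t)\one=t$ and $\partial_\one\cH=\mathrm{id}$.

For $a>0$, let $J_{-a}=p_a$ and $J_a=a\,\partial/\partial p_a$. For $\ain\in(\Z\smallsetminus0)^n$, let $J_\ain$ be the product of the $J_{a_i}$, with the derivatives on the right. Composition of such operators corresponds to the $\star$-product of \cite{BR,CKR}. With variables $v$ and $\by=(y_0,y_1,\dots)$, set
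\[
\cG=\sum_{\substack{g,N\ge0,\ n\ge2\\2g-2+n+N>0}}\frac{v^{2g-2+n}}{n!\,N!}\sum_{\substack{\ain\in(\Z\smallsetminus0)^n\\ \sum a_i=0}}\Bigl(\int_{\DR_g(0^N,\ain)}\Lambda\prod_{i=1}^N\sum_{d\ge0}y_d\psi_i^d\Bigr)J_\ain .
\]
Here the $\psi_i$ are the usual classes on $\Mbar_{g,N+n}$. The derivatives $\partial_{y_d}\cG$ at $\by=0$ are the Hamiltonians of a quantum DR hierarchy, with zero mode set to zero. For $u_2=\dots=u_M=0$ it is the quantum KdV hierarchy \cite{BR}. We use the following known results.

\begin{enumerate}
\item[(a)] The integrals in $\cG$ are polynomials in $\ain$ of degree at most $2g$ \cite[Appendix]{BR}.

\item[(b)] $\int_{\DR_g(a,-a)}\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{2g\,(2g)!}\,a^{2g}$ for $g\ge1$ \cite{CMW,Bu}.

\item[(c)] For an integer vector $\ain$ with sum zero, possibly with zero entries, the cycle
\[
\sum\frac{k_1\cdots k_r}{r!}\,\DR_{g_1}(0,\ain_{I},-k_1,\dots,-k_r)\boxtimes\DR_{g_2}(0,\ain_{I^c},k_1,\dots,k_r)
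\]
is symmetric in the two additional markings of weight $0$ \cite[Section 2]{BSSZ}; see also \cite[Section 2]{BR}. The sum is over subsets $I$, integers $r\ge1$ and $k_i>0$, and $g_1+g_2+r-1=g$. The symbol $\boxtimes$ denotes gluing at the last $r$ markings.

\item[(d)] Consider possibly disconnected stable maps of degree $\delta$ to rubber $\mathbb P^1$ with profiles $\nu,\nu'$. By the case $(h,m)=(0,2)$, $n=0$ of \cite[Theorem 2.7]{NSS}, which refines \cite{Ne}, their cycle on the moduli space of source curves is
\[
\sum_{k\ge1}\frac1{k!}\sum_{(g_i,\eta_i)_{i=1}^k}\mathrm{gl}_*\Bigl(\mathsf H_{\nu,\nu',\eta_1,\dots,\eta_k}\boxtimes\prod_{i=1}^k\mathsf I_{g_i,\eta_i}(-\psi_i)\Bigr).
\]
Here $\mathsf H$ is the cycle of admissible covers, and $\psi_i$ is the class at the branch point with profile $\eta_i$. The class $\mathsf I_{g,\eta}(z)$ is a Laurent polynomial in $z$ depending only on $(g,\eta)$. It lives on the space of possibly disconnected curves of arithmetic genus $g$ glued to that fiber, and its negative powers are discarded. The integers $2g_i-2+\delta+\ell(\eta_i)$ are positive, and their sum is $2g'-2+\ell(\nu)+\ell(\nu')$, where $g'$ is the arithmetic genus of the source.
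\end{enumerate}

Integrating $\Lambda$ and $\psi$-classes at the markings of weight zero against (c) gives $[\partial_{y_d}\cG,\partial_{y_e}\cG]=0$. The dilaton equation gives $v\partial_v\cG=\partial_{y_1}\cG-\sum_dy_d\partial_{y_d}\cG$. Therefore
\begin{equation}\label{eq:comm}
[\partial_v\cG,\partial_{y_d}\cG]=0\qquad(d\ge0).
\end{equation}

The next lemma adapts an argument of \cite{OP2}.

\begin{lem}\label{lem:simple}
The operator $S=\partial_v\cG|_{\by=0}$ has distinct eigenvalues on $\cF_\delta$, over an algebraic closure of the fraction field of $R[[v]]$.
\end{lem}

\begin{proof}
It suffices to show that the discriminant is nonzero for $u_2=1$ and $u_3=\dots=u_M=0$. For $g>0$, the class $\Lambda$ then vanishes in degrees at least $2g$, because $\lambda_g^2=0$. Its part of degree $2g-1$ is $u_1\lambda_g\lambda_{g-1}$. As $\DR_g(\ain)$ has dimension $2g-3+n$, (b) gives
\[
S=S_0+u_1\sum_{g\ge1}\frac{|B_{2g}|}{(2g)!}v^{2g-1}\sum_{a>0}a^{2g}J_{-a}J_a ,
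\]
where the genus zero term $S_0$ does not depend on $u_1$. The coefficient of $u_1$ is diagonal in the basis $p_\nu$. Its eigenvalue at $p_\nu$ determines $\sum_i\nu_i^{2g+1}$ for all $g\ge1$, and hence determines $\nu$. So the discriminant is a nonzero polynomial in $u_1$.
\end{proof}

\begin{prop}\label{prop:GH}
Let $\gamma=\cG\one$. Then $\cG=\cH(\gamma)$.
\end{prop}

\begin{proof}
First let $\by=0$. Integrate $\Lambda$ against (d), and weight the result by $v^{2g'-2+\ell(\nu)+\ell(\nu')}$. Rubber maps with two nontrivial components contribute zero, because the components can be rescaled independently (see \cite[Section 2]{BSSZ}). So the stable maps give the matrix elements of $\cG$, and we obtain
\[
(\cG a,b)=\sum_{k\ge1}\frac1{k!}\int_{\Mbar_{0,k+2}}\Omega\bigl(a,b,I(-\psi_1),\dots,I(-\psi_k)\bigr)
\]
for a series $I(z)\in v\,\cF_\delta[z][[v]]$ independent of $a$ and $b$. By the constitutive relation of \cite{DW}, the primary two-point functions of a genus zero theory at a point of the big phase space equal those at a point $t$ of the small phase space. Thus $\cG=\cH(t)$ for some $t$. Applying both sides to $\one$ gives $t=\gamma$.

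Now suppose that $\cG-\cH(\gamma)\neq0$. Let $\Psi$ be its part of lowest degree $N\ge1$ in $\by$. Both $\cG$ and $\cH(\gamma)$ send $\one$ to $\gamma$, so $\Psi\one=0$. Both satisfy \eqref{eq:comm}, and comparing the terms of degree $N-1$ gives $[S,\partial_{y_d}\Psi]=0$. By Lemma \ref{lem:simple}, each coefficient of $\partial_{y_d}\Psi$ is a polynomial in $S$ over the fraction field of $R[[v]]$. By the case $\by=0$, the operator $S$ is a quantum multiplication, hence so is every polynomial in $S$. A multiplication operator which kills $\one$ is zero. So $\partial_{y_d}\Psi=0$ for all $d$, a contradiction.
\end{proof}

\subsection{Local operators}

\begin{definition}
A \emph{local operator of weight $w$} is an operator $\sum_\ain f(\ain)J_\ain$, where $n\ge2$ is fixed, $\ain$ runs over the vectors in $(\Z\smallsetminus0)^n$ with sum zero, and $f$ is a polynomial over $R$ of degree at most $w-n+1$. Let $\cA_w$ be the $R$-span of the products of local operators of total weight at most $w$. The empty product has weight $0$. Let $\cK_w$ be the $R$-span of the vectors $p_\mu\one$ with $|\mu|\le w$.
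\end{definition}

The filtration $\cK_w$ comes from the algebra of partial permutations \cite{IK}. Conjugation by $\one=e^{p_1}$ replaces $J_1$ by $J_1+1$. Each factor $J_1$ that is replaced by $1$ raises the degree by one, and $J_\ain$ has at most $n-1$ such factors. Hence
\begin{equation}\label{eq:AK}
\cA_w\,\cK_{w'}\subset\cK_{w+w'}.
\end{equation}

Let $\hA_w$ be the space of Laurent series $\sum_iv^iA_i$ with $A_i\in\cA_{w+i}$, and define $\hK_w$ in the same way. These spaces are $v$-adically complete and satisfy \eqref{eq:AK}. In the rest of this section, $\cG$, $\gamma$ and their $\by$-derivatives are evaluated at $\by=0$. By (a), all $\by$-derivatives of $\cG$ lie in $\hA_1$. So those of $\gamma$ lie in $\hK_1$.

Write $\bullet$ for the quantum product at $\gamma$, and put
\[
G_d=v^{-d}\partial_{y_d}\cG\in\hA_{d+1},\qquad \gamma_d=G_d\one .
\]
By Proposition \ref{prop:GH}, $G_d$ is multiplication by $\gamma_d$. We call
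$\gamma_{d_1}\bullet\dots\bullet\gamma_{d_r}=G_{d_1}\cdots G_{d_r}\one$
a \emph{monomial of weight} $\sum(d_i+1)$. At $v=0$, the following lemma is the familiar fact that completed cycles generate the class algebras \cite{OP1}.

\begin{lem}\label{lem:span}
Every element of $\hK_w$ is a $v$-adically convergent $R$-linear combination of terms $v^ix$, where $x$ is a monomial of weight at most $w+i$.
\end{lem}

\begin{proof}
The cycle $\DR_g(0,\ain)$ has dimension $2g-2+n$. So $G_d$ is a power series in $v$, and its constant term comes from $2g-2+n=d$. This term can raise the filtration $\cK$ by $d+1$ only through $g=0$, $n=d+2$ and the operator $J_{-d-1}J_1^{d+1}$, whose coefficient is $1/(d+1)!$. Thus it acts on the associated graded space $R[p_1,p_2,\dots]$ as multiplication by $p_{d+1}/(d+1)!$.

It follows that the constant terms of the monomials of weight at most $w+i$ span $\cK_{w+i}$. We can therefore remove the coefficients of an element of $\hK_w$ one power of $v$ at a time.
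\end{proof}

\begin{prop}\label{prop:weight}
If $N\ge1$ and $x_i\in\cK_{w_i}$, then $\partial_{x_1}\cdots\partial_{x_N}\cH(0)\in\cA_{w_1+\dots+w_N-N+1}$.
\end{prop}

\begin{proof}
Put $C(x_1,\dots,x_N)=(\partial_{x_1}\cdots\partial_{x_N}\cH)(\gamma)$. This is symmetric, $R((v))$-multilinear and $v$-adically continuous. We prove that
\begin{equation}\label{eq:claim}
x_i\in\hK_{w_i}\ \Longrightarrow\ C(x_1,\dots,x_N)\in\hA_{w_1+\dots+w_N-N+1}.
\end{equation}
Since $\gamma$ vanishes at $v=0$, the proposition follows by taking the constant term.

By Lemma \ref{lem:span}, it is enough to treat monomials $x_i$ of weights $w_i$. For $N=1$ we have $C(\gamma_{d_1}\bullet\dots\bullet\gamma_{d_r})=G_{d_1}\cdots G_{d_r}$, and \eqref{eq:claim} holds. For $N\ge2$ we use induction on $N$, and then on the total number of factors in the monomials. If some $x_i$ is $\one$, then $C(x_1,\dots,x_N)=0$.

Suppose that $x_i=\gamma_{d_i}$ for all $i$. Apply $\partial_{y_{d_1}}\cdots\partial_{y_{d_N}}$ to $\cG=\cH(\gamma)$. The left side lies in $\hA_1$. By the chain rule, the right side is $C(\partial_{y_{d_1}}\gamma,\dots,\partial_{y_{d_N}}\gamma)$ plus values of $C$ on fewer than $N$ elements of $\hK_1$. The latter lie in $\hA_1$ by induction. Multiplying by $v^{-\sum d_i}$ gives \eqref{eq:claim}.

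In the remaining case we may write $x_1=a\bullet b$, where $a$ and $b$ are monomials with fewer factors whose weights add up to $w_1$. Associativity says that $\partial_a\cH(t)\,\partial_b\cH(t)$ is multiplication by the vector $\partial_a\cH(t)\,b$. Differentiating along $x_2,\dots,x_N$ gives
\[
\sum_{I\sqcup I'=\{2,\dots,N\}}C(a,x_I)\,C(b,x_{I'})=\sum_{I\sqcup I'=\{2,\dots,N\}}C\bigl(C(a,x_I)\,b,\;x_{I'}\bigr).
\]
The term $I=\emptyset$ on the right is $C(x_1,\dots,x_N)$. In every other term, each $C$ has fewer than $N$ arguments, or has $N$ monomial arguments with fewer factors in total. By induction and \eqref{eq:AK}, these terms lie in $\hA_{w_1+\dots+w_N-N+1}$.
\end{proof}

\subsection{Polynomiality}

\begin{lem}\label{lem:wick}
Let $A=L_1\cdots L_r$ be a product of $r\ge1$ local operators of total weight $w$. For $\ain\in\Z^n$ in an open chamber of the resonance arrangement,
$(Ap_{\ain_+},p_{\ain_-})/\prod_i|a_i|$
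is a polynomial in $\ain$ of degree at most $w-n+1$.
\end{lem}

\begin{proof}
We argue as in \cite{CJM}. Let $L_i$ have coefficient $f_i$, a polynomial in $n_i$ variables. By Wick's theorem, the expression is a fixed linear combination of contributions of graphs with $n$ legs and $r$ vertices of valences $n_1,\dots,n_r$. The edges are oriented according to the order of the $L_i$, so there is no oriented cycle. The contribution of a graph is the sum of $\prod_ek_e\prod_if_i$ over the positive integer flows $(k_e)$ with values $\ain$ on the legs. We may include flows with some $k_e=0$, as they contribute zero.

A component without legs carries no positive flow, and the legs of any component must sum to zero. So in an open chamber only connected graphs contribute.

The nonnegative flows on a connected graph form a polytope defined by a totally unimodular matrix, whose bases are the spanning trees. The flow supported on a spanning tree takes values of the form $\pm\sum_{i\in I}a_i$. Each of these has constant sign on the chamber or vanishes identically. Hence the vector of net flows at the vertices stays in one closed cone of the chamber complex of the matrix, unless the polytope is empty throughout. On such a cone, the sum of a polynomial over the lattice points of the polytope is a polynomial, by unimodularity \cite{BV}.

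If the graph has $e$ edges, then $\sum n_i=2e+n$ and the polytope has dimension at most $e-r+1$. The rate of growth in $\ain$ therefore bounds the degree by
\[
\sum_i\deg f_i+e+(e-r+1)=\sum_i(\deg f_i+n_i-1)-n+1\le w-n+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The cohomology of $\Mbar_{0,k+2}$ is spanned by boundary strata. So we may take $\alpha=\Lambda$, and let $\beta$ be the class of a stratum of dimension $k-1-d$. In every degree, the vector $x_i=p_{\mu_i}\one/z_{\mu_i}\in\cK_{|\mu_i|}$ represents the profile $\mu_i$ completed by ones. Define an operator $A$ by
\[
(Aa,b)=\int_{\Mbar_{0,k+2}}\beta\cdot\Omega(a,x_1,\dots,x_k,b).
\]
For $\ain$ in an open chamber every cover is connected, so $X(\ain)=(Ap_{\ain_+},p_{\ain_-})/\prod|a_i|$.

We compute $A$ by splitting $\Omega$ along the dual tree of the stratum. Consider the path joining the markings of $a$ and $b$. A vertex off this path, of valence $N+2$, receives vectors $b_0,\dots,b_N$ and sends $\partial_{b_1}\cdots\partial_{b_N}\cH(0)\,b_0$ toward the path. A vertex on the path, of valence $N+2$, receives $b_1,\dots,b_N$ and contributes the operator $\partial_{b_1}\cdots\partial_{b_N}\cH(0)$. The product of these operators along the path is $A$.

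By Proposition \ref{prop:weight} and \eqref{eq:AK}, each vertex lowers the total weight by $N-1$, the dimension of its moduli space. Hence $A\in\cA_w$, with $w=\sum|\mu_i|-(k-1-d)$. The empty product does not occur in $A$, because $A$ and all local operators vanish on $\cF_0$. By Lemma \ref{lem:wick}, $X(\ain)$ is a polynomial on each chamber. Since $\sum|\mu_i|=2g-2+n+\sum\ell(\mu_i)$, its degree is at most
\[
w-n+1=2g+d+\sum_{i=1}^k\bigl(\ell(\mu_i)-1\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{BSSZ}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem[BCM]{BCM} A. Bertram, R. Cavalieri and H. Markwig, \emph{Polynomiality, wall crossings and tropical geometry of rational double Hurwitz cycles}, arXiv:1209.5789.

\bibitem[BV]{BV} M. Brion and M. Vergne, \emph{Residue formulae, vector partition functions and lattice points in rational polytopes}, J. Amer. Math. Soc. 10 (1997).

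\bibitem[BG]{BG} J. Bryan and T. Graber, \emph{The crepant resolution conjecture}, Proc. Sympos. Pure Math. 80, Part 1 (2009).

\bibitem[BGP]{BGP} J. Bryan, T. Graber and R. Pandharipande, \emph{The orbifold quantum cohomology of $\mathbb C^2/\Z_3$ and Hurwitz--Hodge integrals}, J. Algebraic Geom. 17 (2008).

\bibitem[Bu]{Bu} A. Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. 336 (2015).

\bibitem[BR]{BR} A. Buryak and P. Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. 106 (2016).

\bibitem[BSSZ]{BSSZ} A. Buryak, S. Shadrin, L. Spitz and D. Zvonkine, \emph{Integrals of $\psi$-classes over double ramification cycles}, Amer. J. Math. 137 (2015).

\bibitem[CJM]{CJM} R. Cavalieri, P. Johnson and H. Markwig, \emph{Wall crossings for double Hurwitz numbers}, Adv. Math. 228 (2011).

\bibitem[CKR]{CKR} R. Cavalieri, D. Klompenhouwer and P. Rossi, \emph{$\lambda_g$-integrals on triple, one-part admissible covers}, arXiv preprint, November 2026.

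\bibitem[CMW]{CMW} R. Cavalieri, S. Marcus and J. Wise, \emph{Polynomial families of tautological classes on $\mathcal M^{rt}_{g,n}$}, J. Pure Appl. Algebra 216 (2012).

\bibitem[Co]{Co} G. Cotti, \emph{Riemann--Hilbert--Birkhoff inverse problem for semisimple flat $F$-manifolds, and convergence of oriented associativity potentials}, arXiv:2105.06329.

\bibitem[CDG]{CDG} G. Cotti, B. Dubrovin and D. Guzzetti, \emph{Local moduli of semisimple Frobenius coalescent structures}, arXiv:1712.08575.

\bibitem[DW]{DW} R. Dijkgraaf and E. Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B 342 (1990).

\bibitem[FP]{FP} C. Faber and R. Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005).

\bibitem[GJV]{GJV} I. P. Goulden, D. M. Jackson and R. Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005).

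\bibitem[IK]{IK} V. Ivanov and S. Kerov, \emph{The algebra of conjugacy classes in symmetric groups and partial permutations}, J. Math. Sci. 107 (2001).

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem[Ma]{Ma} Yu. Manin, \emph{$F$-manifolds with flat structure and Dubrovin's duality}, Adv. Math. 198 (2005).

\bibitem[Ne]{Ne} D. Nesterov, \emph{Gromov--Witten/Hurwitz wall-crossing}, arXiv:2208.00889.

\bibitem[NSS]{NSS} D. Nesterov and M. Schimpf, with an appendix by J. Schmitt, \emph{Admissible covers and stable maps}, arXiv:2505.03487.

\bibitem[OP1]{OP1} A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem[OP2]{OP2} A. Okounkov and R. Pandharipande, \emph{Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. 179 (2010).

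\bibitem[Ts]{Ts} H.-H. Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem[Zh]{Zh} J. Zhou, \emph{On computations of Hurwitz--Hodge integrals}, arXiv:0710.1679.

\end{thebibliography}

\end{document}
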